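\documentclass[conference,letterpaper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\markov}{\leftrightarrow}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The Rate-Distortion-Perception Tradeoff: \\
A Direct Proof of the Coding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of Wagner's characterization of
the rate-distortion tradeoff under perfect or near-perfect realism with
limited common randomness. It covers general alphabets and every
uniformly integrable distortion measure. The proof uses an explicit code
that may erase its output but never gives a set of reconstructions more
probability than the source does. Filling in the erasures yields perfect
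realism for every codebook, so only the distortion has to be averaged
over codebooks. The quadratic Gaussian case illustrates the resulting
finite-blocklength bound.
\end{abstract}

\section{Introduction}

An optimal code in Shannon's rate-distortion theory~\cite{Shannon} keeps
the reconstruction near the source string, but the reconstruction need
not look like something the source would produce. For a Gaussian source
under squared error, for example, its variance is too small. One remedy
is to demand \emph{perfect realism}, meaning that the reconstruction has
the same law as the source. The associated single-letter quantity,
\begin{equation}
  \inf\{ I(X;Y) : Y \stackrel{d}{=} X,\ E[D(X,Y)] \le \Delta \},
\end{equation}
was studied by Li \emph{et al.}~\cite{Li}. It is an endpoint of the
rate-distortion-perception tradeoff of Blau and Michaeli~\cite{Blau} and
Matsumoto~\cite{Matsumoto}, and it gives the optimal rate when common
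randomness is unlimited~\cite{Saldi:Unlimited,Theis}. See~\cite{Chen}
for a survey.

Saldi \emph{et al.}~\cite{Saldi} determined the tradeoff with limited
common randomness for finite alphabets, when the distortion is a power of
a metric, and for real sources under squared error.
Wagner~\cite[Thm.~2]{Wagner} proved the characterization for general
alphabets and uniformly integrable distortion, under both perfect and
near-perfect realism. That theorem is the subject of this paper.

The achievability proofs in~\cite{Saldi,Wagner} and their
extensions~\cite{Hamdi:Private,Hamdi:Side} follow Cuff's approach to
channel synthesis~\cite{Cuff}. In~\cite{Wagner}, one first forms an
idealized joint law in which a codeword generates both the source and
the reconstruction. The soft covering lemma and a law of large numbers
for the distortion provide a codebook that meets three conditions at
once. An encoder is extracted by Bayes' rule, the actual law is compared
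with the idealized one in total variation, and the distortion bound is
transferred between them. This gives near-perfect realism. A separate
theorem then rebuilds the decoder to make the realism perfect.

We replace approximation by domination. The code is written down
directly, by dividing likelihood ratios by the larger of $1$ and their
average over the codewords. The probability lost in this way is declared
an erasure. Two pointwise inequalities then hold for \emph{every}
codebook. The first says that no output is produced too often, so that
filling in the erasures gives perfect realism. The second bounds the
distortion of the unerased outputs. It only remains to check that
erasures are rare. The achievability proof thus has no total variation
comparison, no law of large numbers for the distortion, no simultaneous
selection of a codebook, and no near-perfect stage. All that it retains
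of soft covering is one inequality for an average of i.i.d.\ scalars,
which is proved below in three lines. The only other tools are the weak
law of large numbers and basic properties of mutual information.

The ingredients have precedents. The closest construction is that of Zou
\emph{et al.}~\cite{Zou}. For a source uniform on a sphere under squared
error, they correct random mixtures of spherical caps by maximal
coupling, once per seed on the source side and once on the output side.
Our clipped likelihood ratios describe the part that such couplings
leave unchanged; we discard the rest instead of coupling it. The encoder
is a variant of the likelihood encoder~\cite{Cuff,Song}, and the
codebook average in (\ref{eq:unerased}) is standard in that
literature. Subnormalized encoders with a spare message appear in
Winter~\cite{Winter} and Atif \emph{et al.}~\cite{Atif}. Completing a
dominated law by its residual is the mixture decomposition used for
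exact common information~\cite{Kumar,Yu}. Lemma~\ref{lem:average} is the
truncation and variance calculation behind soft
covering~\cite{Hayashi,Cuff}. The converse is that of~\cite{Wagner},
with a shorter account of its keep-or-resample step. The contribution
here is to combine these ideas into a direct proof of the general
theorem.

\section{Results for General Sources}

The source is i.i.d.\ with law $P$ on an arbitrary measurable space
$\mathcal{X}$, and $\mu = P^n$ denotes the law of a block $X^n$. The
distortion measure $D : \mathcal{X}^2 \to [0,\infty)$ is measurable, and
$D(x^n,y^n) = \frac1n \sum_t D(x_t,y_t)$. Rates and distortion levels
lie in $[0,\infty)$, and $\log$ is to base $2$. We write
$[a] = \{1,\ldots,\lfloor a \rfloor\}$, $E[W;A] = E[W 1_A]$, and
$d_{TV}(Q,Q') = \sup_B |Q(B) - Q'(B)|$.

\begin{definition}
An $(n,2^{nR},2^{nR_c})$ \emph{code} is a pair of Markov kernels. The
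\emph{encoder} draws a message $K \in [2^{nR}]$ given $(X^n,J)$, where
the common randomness $J$ is uniform on $[2^{nR_c}]$ and independent of
$X^n$. The \emph{decoder} draws $Y^n \in \mathcal{X}^n$ given $(K,J)$.
\end{definition}

\begin{definition}
We call $(R,R_c,\Delta)$ \emph{achievable with near-perfect realism} if,
for each $\epsilon > 0$ and all large $n$, some
$(n,2^{n(R+\epsilon)},2^{n(R_c+\epsilon)})$ code satisfies
\begin{equation}
  E[D(X^n,Y^n)] \le \Delta + \epsilon, \quad
  d_{TV}(P_{Y^n},\mu) \le \epsilon .
  \label{eq:achievable}
\end{equation}
It is \emph{achievable with perfect realism} if the second condition can
be replaced by $P_{Y^n} = \mu$.
\end{definition}

\begin{definition}
Let $\omega(\eta)$ be the supremum of $E[D(X,Y);A]$ over all $X$ and $Y$
that each have law $P$ and all events $A$ with $\Pr(A) \le \eta$. The
pair $(D,P)$ is \emph{uniformly integrable} if $\omega(\eta) \to 0$ as
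$\eta \to 0$.
\end{definition}

Both directions of the proof use codes whose decoder may output an
erasure symbol $*$. We write $Z$ for the output of such a code, and call
the code \emph{dominated} if $\Pr(Z \in B) \le \mu(B)$ for every
measurable $B \subseteq \mathcal{X}^n$.

\begin{lemma}
\label{lem:fill}
The decoder of a dominated code can be modified so that its output $Y^n$
has law $\mu$ and equals $Z$ whenever $Z \ne *$. These two properties
imply
\begin{multline}
  E[D(X^n,Y^n)] \\
  \le E[D(X^n,Z); Z \ne *] + \omega(\Pr(Z = *)).
  \label{eq:fill}
\end{multline}
\end{lemma}

\begin{IEEEproof}
Let $\nu(B) = \Pr(Z \in B)$ and $\eta = \Pr(Z = *)$. Then $\mu - \nu$ is
a nonnegative measure of mass $\eta$. If $\eta > 0$, replace each
erasure by an independent sample from $(\mu-\nu)/\eta$. The output has
law $\nu + (\mu - \nu) = \mu$. Since $X_t$ and $Y_t$ both have law $P$,
we have $E[D(X_t,Y_t); Z = *] \le \omega(\eta)$. Averaging over $t$
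gives (\ref{eq:fill}).
\end{IEEEproof}

The next result is a single-code form of~\cite[Thm.~1]{Wagner}. We need
it only for the converse.

\begin{theorem}
\label{thm:repair}
If a code has $d_{TV}(P_{Y^n},\mu) \le \epsilon$, then changing only its
decoder gives a code with output law $\mu$ whose expected distortion is
larger by at most $\omega(\epsilon)$.
\end{theorem}

\begin{IEEEproof}
Let $p$ and $q$ be the densities of $\mu$ and $P_{Y^n}$ with respect to
their sum. Let the decoder keep an output $y$ with probability
$\min(1,p(y)/q(y))$ and erase it otherwise. The unerased output has
density $\min(p,q)$, so the code is dominated, and it erases with
probability $d_{TV}(P_{Y^n},\mu)$. Since $D \ge 0$, the first term on
the right of (\ref{eq:fill}) is at most the original distortion.
\end{IEEEproof}

We now state the coding theorem.

\begin{definition}
Let $X \sim P$. The region $\mathcal{RD}$ consists of the triples
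$(R,R_c,\Delta)$ for which some $(U,Y)$, with $U$ taking values in any
measurable space, satisfies
\begin{gather*}
  Y \sim P, \quad X \markov U \markov Y, \quad
  E[D(X,Y)] \le \Delta, \\
  I(X;U) \le R, \quad I(Y;U) \le R + R_c .
\end{gather*}
\end{definition}

\begin{theorem}[Wagner~\cite{Wagner}]
\label{thm:main}
For uniformly integrable $(D,P)$, the following statements about
$(R,R_c,\Delta)$ are equivalent:
\begin{enumerate}
  \item[(a)] it is achievable with perfect realism;
  \item[(b)] it is achievable with near-perfect realism;
  \item[(c)] it lies in the closure of $\mathcal{RD}$.
\end{enumerate}
\end{theorem}

The erasure probability will be bounded using the following inequality.

\begin{lemma}
\label{lem:average}
If $\bar W$ is the average of $N$ independent copies of a random
variable $W \ge 0$ with $E[W] = 1$, then for all $\delta > 0$,
\begin{equation}
  E[(1 - \bar W)^+] \le E[W; W > \delta N] + \sqrt{\delta}.
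\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $S \le \bar W$ be the average of the corresponding copies of
$W 1_{\{W \le \delta N\}}$. Then
\begin{align*}
  (1 - \bar W)^+ & \le (1 - E[S]) + |S - E[S]|, \\
  1 - E[S] & = E[W; W > \delta N], \\
  \Var(S) & \le E[W^2; W \le \delta N]/N \le \delta .
\end{align*}
Take expectations in the first line and use Cauchy--Schwarz.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b).

\smallskip
\emph{Converse: (b) implies (c).} Take a code satisfying
(\ref{eq:achievable}). After applying Theorem~\ref{thm:repair}, it has
$Y^n \sim \mu$ and distortion at most
$\Delta + \epsilon + \omega(\epsilon)$. Let $T$ be uniform on $[n]$ and
independent of everything else, and put $U = (T,K,J)$. Then
$X_T \markov U \markov Y_T$, both $X_T$ and $Y_T$ have law $P$, and
$E[D(X_T,Y_T)]$ equals the distortion of the code. Since $J$ is
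independent of $X^n$, and each of $X^n$ and $Y^n$ is i.i.d.,
\begin{align*}
  n(R+\epsilon) & \ge H(K) \ge I(X^n;K,J) \\
    & \ge \textstyle\sum_t I(X_t;K,J) = n I(X_T;U), \\
  n(R+R_c+2\epsilon) & \ge H(K,J) \ge I(Y^n;K,J) \\
    & \ge \textstyle\sum_t I(Y_t;K,J) = n I(Y_T;U).
\end{align*}
Hence $(R+\epsilon,R_c+\epsilon,\Delta+\epsilon+\omega(\epsilon))$ is in
$\mathcal{RD}$ for all small $\epsilon$. Let $\epsilon \to 0$.

\smallskip
\emph{Achievability: (c) implies (a).} Given $\epsilon > 0$, choose
$X \markov U \markov Y$ with $X,Y \sim P$ and
\begin{equation}
\begin{gathered}
  I(X;U) < R + \epsilon, \quad I(Y;U) < R + R_c + 2\epsilon, \\
  E[D(X,Y)] < \Delta + \epsilon .
\end{gathered}
\label{eq:slack}
\end{equation}
The mutual informations are finite, so $(X,U)$ and $(Y,U)$ have finite
densities $\phi$ and $\psi$ with respect to $P \times P_U$. After a
change on a null set of $u$, the functions $\phi(\cdot,u)$ and
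$\psi(\cdot,u)$ are probability densities with respect to $P$ for every
$u$. They are the conditional densities of $X$ and $Y$ given $U = u$.

From now on $x$, $y$, and $u$ denote strings of length $n$, and
\[
  f(x,u) = \prod_t \phi(x_t,u_t), \quad
  g(y,u) = \prod_t \psi(y_t,u_t).
\]
Let $(\tilde X,\tilde U,\tilde Y)$ consist of $n$ independent copies of
$(X,U,Y)$. For $\mu$-almost all $x$ and $y$, the variables
$f(x,\tilde U)$ and $g(y,\tilde U)$ have mean $1$. By the Markov
condition, $E[f(x,\tilde U) g(y,\tilde U)]$ is the density of
$(\tilde X,\tilde Y)$ with respect to $\mu \times \mu$.

\emph{1) The code.} There are $M+1$ messages and $L$ values of $J$.
Given any codebook $\{u_{ij} : i \in [M], j \in [L]\}$, form the
averages
\[
  \bar f_j(x) = \frac1M \sum_i f(x,u_{ij}), \quad
  \bar g(y) = \frac1{ML} \sum_{i,j} g(y,u_{ij}),
\]
and the clipped ratios
\[
  a_{ij}(x) = \frac{f(x,u_{ij})}{\max(1,\bar f_j(x))}, \quad
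  b_{ij}(y) = \frac{g(y,u_{ij})}{\max(1,\bar g(y))}.
\]
Their masses $\alpha_{ij} = \int a_{ij}\,d\mu$ and
$\beta_{ij} = \int b_{ij}\,d\mu$ are at most $1$, and
\begin{equation}
  \frac1M \sum_i a_{ij} = \min(1,\bar f_j), \quad
  \frac1{ML} \sum_{i,j} b_{ij} = \min(1,\bar g).
  \label{eq:sums}
\end{equation}

Given $(x,j)$, the encoder sends $i \in [M]$ with probability
$a_{ij}(x)/M$, and sends $M+1$ with the remaining probability. Given
$(i,j)$ with $i \le M$, the decoder draws its output from the
subprobability measure $b_{ij}\,d\mu$, and erases with the remaining
probability $1 - \beta_{ij}$. It always erases on message $M+1$. On the
event $Z \ne *$, the pair $(X^n,Z)$ therefore has density
\begin{equation}
  h(x,y) = \frac1{ML} \sum_{i,j} a_{ij}(x) b_{ij}(y)
  \label{eq:h}
\end{equation}
with respect to $\mu \times \mu$.

\emph{2) Realism.} By (\ref{eq:sums}) and $\alpha_{ij} \le 1$,
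\[
  \int h(x,y)\,d\mu(x)
  = \frac1{ML} \sum_{i,j} \alpha_{ij} b_{ij}(y) \le 1 .
\]
The code is thus dominated. Filling it in by Lemma~\ref{lem:fill} gives
$Y^n \sim \mu$, whatever the codebook.

\emph{3) Distortion.} Now draw the codewords independently from $P_U^n$,
independently of $(X^n,J)$. All of the kernels above, including the
filling law, depend measurably on the codebook. In this larger
experiment $Y^n$ still has law $\mu$ and equals $Z$ when $Z \ne *$, so
(\ref{eq:fill}) still holds. Since
\[
  a_{ij}(x) b_{ij}(y) \le f(x,u_{ij}) g(y,u_{ij}),
\]
the mean of $h$ is at most the density of $(\tilde X,\tilde Y)$. Hence
\begin{equation}
  E[D(X^n,Z); Z \ne *] \le E[D(X,Y)].
  \label{eq:unerased}
\end{equation}

\emph{4) Erasures.} Given the codebook, the erasure probability is the
average of $1 - \alpha_{ij}\beta_{ij}$ over $(i,j)$, by (\ref{eq:h}). As
$1 - \alpha\beta \le (1-\alpha) + (1-\beta)$ on $[0,1]^2$, it follows
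from (\ref{eq:sums}) that this probability is at most
\[
  \frac1L \sum_j \int (1 - \bar f_j)^+ d\mu
  + \int (1 - \bar g)^+ d\mu .
\]
For almost all $x$ and $y$, Lemma~\ref{lem:average} applies to
$\bar f_j(x)$ with $N = M$ and to $\bar g(y)$ with $N = ML$. Integrate
the resulting bounds against $\mu$, recalling that $f$ and $g$ are the
densities of $(\tilde X,\tilde U)$ and $(\tilde Y,\tilde U)$ with
respect to $\mu \times P_U^n$. This gives $\Pr(Z = *) \le \eta$, where
\begin{multline}
  \eta = \Pr(f(\tilde X,\tilde U) > \delta M) \\
   + \Pr(g(\tilde Y,\tilde U) > \delta M L) + 2\sqrt{\delta}.
  \label{eq:eta}
\end{multline}

Some codebook has distortion no larger than the average. By
(\ref{eq:fill}) and (\ref{eq:unerased}), for all $n$, $M$, $L$, and
$\delta$ there is therefore a code with $Y^n \sim \mu$ and
\begin{equation}
  E[D(X^n,Y^n)] \le E[D(X,Y)] + \omega(\eta).
  \label{eq:finite}
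\end{equation}
For large $n$, take $M = \lfloor 2^{n(R+\epsilon)} \rfloor - 1$,
$L = \lfloor 2^{n(R_c+\epsilon)} \rfloor$, and $\delta = 1/n$. By the
weak law of large numbers, $\frac1n \log f(\tilde X,\tilde U)$ and
$\frac1n \log g(\tilde Y,\tilde U)$ converge in probability to $I(X;U)$
and $I(Y;U)$. Thus (\ref{eq:slack}) gives $\eta \to 0$, and the right
side of (\ref{eq:finite}) is eventually below $\Delta + \epsilon$.
\end{IEEEproof}

\section{The Quadratic Gaussian Case}

The proof of Theorem~\ref{thm:main} is complete. Because
(\ref{eq:finite}) holds at every blocklength, it also yields explicit
guarantees such as the following.

\begin{proposition}
Let $P$ be standard Normal and $D(x,y) = (x-y)^2$. Fix
$\rho,\tilde\rho \in [0,1)$ and $\tau \in (0,1]$, and suppose that the
positive integers $n$, $M$, and $L$ satisfy
\[
  M \ge \frac{e^{2n\tau}}{(1-\rho^2)^{n/2}}, \quad
  ML \ge \frac{e^{2n\tau}}{(1-\tilde\rho^2)^{n/2}} .
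\]
Then some code with $M+1$ messages and $L$ values of common randomness
has $Y^n \sim \mu$ and
\begin{equation}
  E[D(X^n,Y^n)] \le 2 - 2\rho\tilde\rho + 14 e^{-n\tau^2/8}.
\end{equation}
\end{proposition}

Letting $\tau = n^{-1/3}$ and
$\tilde\rho^2 = 1 - 2^{-2R_c}(1-\rho^2)$ recovers the rate
$\frac12 \log \frac{1}{1-\rho^2}$ at distortion $2 - 2\rho\tilde\rho$,
which is the optimal tradeoff found in~\cite[Prop.~1]{Wagner}. When
$\tilde\rho = \rho$ one may take $L = 1$, so that no common randomness
is used at all.

\begin{IEEEproof}
Let $U$, $V$, and $V'$ be independent standard Normals, and put
\[
  X = \rho U + \sqrt{1-\rho^2}\,V, \quad
  Y = \tilde\rho U + \sqrt{1-\tilde\rho^2}\,V'.
\]
Then $E[(X-Y)^2] = 2 - 2\rho\tilde\rho$ and
\[
  \ln \phi(X,U) = -\tfrac12 \ln(1-\rho^2) + \tfrac12 (X+V)(X-V).
\]
The factors $X+V$ and $X-V$ are independent centered Gaussians whose
variances have product $4\rho^2$. The last term therefore has moment
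generating function $(1 - \lambda^2\rho^2)^{-1/2}$, which is at most
$e^{\lambda^2}$ for $0 \le \lambda \le 1/2$. Take $\delta = e^{-n\tau}$.
The Chernoff bound with $\lambda = \tau/2$ shows that the first
probability in (\ref{eq:eta}) is at most $e^{-n\tau^2/4}$. The same
bound holds for the second probability and for $\sqrt{\delta}$, so
$\eta \le 4 e^{-n\tau^2/4}$. Finally, $(x-y)^2 \le 2x^2 + 2y^2$ and
Cauchy--Schwarz give $\omega(\eta) \le 4\sqrt{3\eta}$, as
in~\cite{Wagner}. Substitute into (\ref{eq:finite}) and use
$4\sqrt{12} < 14$.
\end{IEEEproof}

\end{document}
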